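\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{variant}[thm]{Variant}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
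\newcommand{\W}{{\mathbb W}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ch}{{\rm c}}
\newcommand{\Hg}{{\rm Hg}}
\newcommand{\Mon}{{\rm Mon}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\END}{{\mathbb E}{\rm nd}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[Arakelov inequalities via a Bochner formula]
{Arakelov inequalities and rigid Shimura varieties via a Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Viehweg and Zuo proved an Arakelov inequality for families of Abelian varieties over a base of arbitrary dimension. Under further hypotheses they showed that equality makes the base a rigid Shimura variety, covered by a product of balls.

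We deduce both results from one Bochner formula, by which the defect in the inequality bounds the covariant derivative of the Higgs field. The proof covers quasi-projective bases and uses neither Simpson's correspondence nor Yau's uniformization theorem. It also shows that the base is a rigid Shimura variety without any condition on discriminants or on the factors of the cotangent sheaf.
\end{abstract}
\maketitle
\tableofcontents
\renewcommand{\thethm}{\arabic{thm}}
\renewcommand{\theequation}{\arabic{equation}}

Throughout, $Y$ is a connected complex projective manifold of dimension $n$, and $U$ is the complement of a reduced normal crossing divisor $S$. We write $\Omega=\Omega^1_Y(\log S)$, $T=\Omega^\vee$ and $L=\ch_1(\omega_Y(S))$. A torsion free sheaf $\sF$ of rank $r$ has slope and discriminant
$$
\mu(\sF)=\frac{\ch_1(\sF).L^{n-1}}{r},\qquad
\delta(\sF)=\big(2r\,\ch_2(\sF)-(r-1)\,\ch_1(\sF)^2\big).L^{n-2},
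$$
with $\delta=0$ for $n=1$.

\begin{setup}\label{in.1}
The sheaf $\omega_Y(S)$ is nef. It is also ample with respect to $U$, that is, $\omega_Y(S)^m\otimes\sH^{-1}$ is generated over $U$ by global sections, for some $m>0$ and some ample $\sH$. We are given a smooth family $f:V\to U$ of polarized Abelian varieties of dimension $g$, for which $\W=R^1f_*\C_V$ has unipotent local monodromy along $S$. Its moduli map is $\varphi:U\to\sA_g$.
\end{setup}

Let $\V\subset\W$ be a $\C$-sub-variation of Hodge structures. The graded sheaf of its Deligne extension is a Higgs bundle
$$
E=E^{1,0}\oplus E^{0,1},\qquad \theta:E^{1,0}\longrightarrow E^{0,1}\otimes\Omega.
$$
Put $p=\rk(E^{1,0})$ and $q=\rk(E^{0,1})$. Both are positive if $\V$ is not unitary. Whenever they are, put
$$
\mu(\V)=\mu(E^{1,0})-\mu(E^{0,1}),\qquad
\delta(\V)=\min\{\delta(E^{1,0}),\delta(E^{0,1})\}.
$$
Over a curve the bound $\mu(\W)\leq\mu(\Omega)$ is due to Faltings \cite{Fa}, and equality leads to Shimura curves \cite{VZ04}. Viehweg and Zuo extended both statements to higher dimension in \cite[Theorems 1 and 6]{VZ07}. Our aim is a short proof of these two theorems.

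\begin{theorem}\label{in.2}
In Set-up \ref{in.1}, every sub-variation $\V\subset\W$ with $p,q>0$ satisfies
\begin{equation}\label{eqin.1}
\mu(\V)\leq\mu(\Omega).
\end{equation}
In case of equality, $E^{1,0}$ and $E^{0,1}$ are semi-stable and $\delta(\V)\geq0$.
\end{theorem}

We say that $\V$ satisfies the \emph{Arakelov equality} if $p,q>0$ and $\mu(\V)=\mu(\Omega)$.

\begin{theorem}\label{in.3}
In Set-up \ref{in.1}, suppose that $\varphi$ is generically finite and that each irreducible sub-variation of $\W$ satisfies the Arakelov equality.
\begin{enumerate}
\item[a.] The family $f$ is rigid and $U$ is a Shimura variety. More precisely, the period map identifies the universal covering $\tilde U$ with the bounded symmetric domain of the generic Hodge group, and $U$ is finite and \'etale over the associated Shimura variety of Hodge type.
\item[b.] If $\Omega=\Omega_1\oplus\cdots\oplus\Omega_s$ with all $S^2(\Omega_i)$ stable, then $\tilde U$ is a product of $s$ complex balls, of dimensions $n_i=\rk(\Omega_i)$.
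\end{enumerate}
\end{theorem}

Theorem 6 of \cite{VZ07} draws these conclusions from stronger hypotheses. There $\Omega$ is nef, all $S^m(\Omega_i)$ are stable, and $\delta(\V)=0$ unless all $n_i$ equal one. In addition, tensor products are assumed to preserve poly-stability, and the following is required.
\begin{enumerate}
\item[($**$)] Poly-stable vector bundles on $Y$ with $\mu=\delta=0$ are unitary.
\end{enumerate}
None of this is needed for Theorem \ref{in.3}. Nor do we need the explicit description of $\V$ in \cite[Proposition 4 and Theorem 5]{VZ07}, on which the original proof is built. It follows from the same method, so we include it. Corollary \ref{pa.4} will show that $\Omega$ is a direct sum of stable sheaves $\Omega_i$. Let $n_i$ be their ranks and $T_i$ their duals.

\begin{addendum}\label{in.4}
In Set-up \ref{in.1}, let $\V\subset\W$ be irreducible and satisfy the Arakelov equality.
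\begin{enumerate}
\item[a.] $E^{1,0}$ and $E^{0,1}$ are stable, and $\theta$ takes values in $E^{0,1}\otimes\Omega_i$ for one index $i$.
\item[b.] If $n_i=1$, or if $\delta(\V)=0$ and {\rm($**$)} holds, then $q=n_ip$ or $p=n_iq$.
\item[c.] If $q=n_ip$, then on a finite \'etale covering of $Y$ one has $\V=\U\otimes\BL$. Here $\U$ is unitary of bidegree $(0,0)$, and $\BL$ has the Higgs bundle $\sL\oplus(\sL\otimes T_i)$ with the tautological Higgs field, where $\sL$ is invertible and $\sL^{n_i+1}=\det(\Omega_i)$. If $p=n_iq$, the same holds for $\V^\vee$.
\end{enumerate}
\end{addendum}

(In the preprint version of \cite[Proposition 4, c)]{VZ07} the rank condition is printed with a sum. Section 5 there shows that the product is meant.)

The proof of Theorem \ref{in.2} in \cite{VZ07} matches the Harder-Narasimhan filtrations of the two Hodge bundles and then requires a long numerical estimate. Viehweg simplified it in \cite[Theorem 6.4]{Vi}, and Costantini, Greb and Tamborini \cite{CGT} extended the inequality to log canonical pairs. The original route to Theorem \ref{in.3} passes through socle filtrations, Chern classes of wedge products, Yau's uniformization theorem \cite{Y93} and a study of Hodge cycles. M\"oller, Viehweg and Zuo \cite{MVZ} admit factors of higher rank and non-rigid families. They replace $\delta(\V)=0$ by a condition on the length of an iterated Higgs field, and such a condition is still present in \cite{CGT} and \cite{Xu}. For $S\neq\emptyset$ the results of \cite{Y93} rest on the completeness of a K\"ahler-Einstein metric, whose justification has been questioned (see \cite[Remark 1.3 and Section 2.2]{CGT}). We do not assume completeness.

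The idea is easiest to see for $S=\emptyset$. Give $Y$ its K\"ahler-Einstein metric and $E$ its Hodge metric, with mean curvature $K$. Let $Z$ act by $\frac{q}{p+q}$ on $E^{1,0}$ and by $\frac{-p}{p+q}$ on $E^{0,1}$. For a suitably normalized volume form $d\nu$, the Bochner formula for $\theta$ integrates to
$$
\frac{pq}{p+q}\big(\mu(\Omega)-\mu(\V)\big)=\int_Y\big(|\nabla\theta|^2+|K-Z|^2\big)\,d\nu .
$$
This proves (\ref{eqin.1}). In case of equality, $K=Z$ gives the semi-stability. It also gives the rigidity, since flat endomorphisms commute with $K$. Finally, $\nabla\theta=0$ says that the period map is totally geodesic.

Section \ref{me} collects the metrics needed for $S\neq\emptyset$, and Section \ref{sl} contains the proof of Theorem \ref{in.2}. In Section \ref{pa} we pass to a K\"ahler-Einstein metric and extend parallel tensors across $S$. Theorem \ref{in.3} is proved in Section \ref{sh}, and the Addendum in Section \ref{ir}. For $S=\emptyset$ one may take $\epsilon=0$ throughout and omit \ref{me.1}--\ref{me.3}, \ref{pa.1}, \ref{pa.3} and \ref{sh.1}.
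\vspace{.2cm}

\noindent
No statement of \cite{VZ07} is used in the proofs. The Bochner formula for maps goes back to Eells and Sampson \cite{ES} and to Chern and Lu \cite{Lu}, and it underlies Yau's Schwarz lemma \cite{Y78}. The principle that extremal cases of such estimates are totally geodesic is well known; compare \cite{EM}, \cite{KM} and the recent preprint \cite{RS}. Our contribution is to identify the integrated formula with the slope inequality (\ref{eqin.1}), and to treat the boundary without completeness. Other borrowed arguments are credited where they occur.
\vspace{.2cm}

{\bf Notations.} Stability always refers to $\mu$. Note that $\mu(\Omega)=L^n/n>0$. All Chern connections are written $\nabla$, a star denotes the adjoint, and $C$ is a positive constant which may change from line to line. We take the components of $S$ to be smooth. This can be arranged by blowing up strata of $S$, which replaces $\Omega$ and $E$ by their pullbacks, and the results of Sections \ref{sl} and \ref{pa} then descend to $Y$.

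\section{Metrics on the open part}\label{me}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

A K\"ahler metric on $U$ is of \emph{Poincar\'e type} if, in charts with $S=\{z_1\cdots z_r=0\}$, it is comparable to
$$
\sum_{j\leq r}\frac{|dz_j|^2}{|z_j|^2\log^2|z_j|}+\sum_{j>r}|dz_j|^2 .
$$
We call a form \emph{bounded} if it is so for such a metric. Let $\sigma_j$ be sections defining the components of $S$, choose small smooth norms for them, and put
$$
\rho=1+\sum_j\log\log|\sigma_j|^{-2}.
$$
Then $d\rho$, $\ddb\rho$ and all smooth forms on $Y$ are bounded. If $\chi$ is a K\"ahler form on $Y$ and the norms are small enough, the \emph{Carlson-Griffiths metric} $\gamma=\chi-2\ddb\rho$ is of Poincar\'e type and has bounded curvature (see \cite[Section 1]{Gu14}). The form $\gamma^n$ is comparable to $e^{-2\rho}\prod|\sigma_j|^{-2}\,\Phi$, for any smooth volume form $\Phi$ on $Y$. In particular $\int_U\rho\,\gamma^n<\infty$.

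\begin{lemma}\label{me.1}
Let $\eta$ be a closed bounded real $(n-1,n-1)$-form and $\psi=O(\rho)$ a smooth real function on $U$. If $\ddb\psi\wedge\eta\geq-C\gamma^n$, then $\int_U\ddb\psi\wedge\eta=0$.
\end{lemma}

\begin{proof}
Take a smooth non-increasing function $\beta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\beta_t=\beta(\rho-t)$ have compact support and increase to $1$ as $t\to\infty$. The forms $\ddb\beta_t$ are uniformly bounded, so
$$
\Big|\int_U\beta_t\,\ddb\psi\wedge\eta\Big|=\Big|\int_U\psi\,\ddb\beta_t\wedge\eta\Big|
\leq C\int_{\{\rho\geq t\}}\rho\,\gamma^n\longrightarrow0 .
$$
Now apply monotone convergence to $\beta_t(\ddb\psi\wedge\eta+C\gamma^n)$.
\end{proof}

A bounded $(1,1)$-form \emph{represents} a class in $H^{1,1}(Y,\R)$ if it differs from a smooth representative by $\ddb\psi$, with $\psi=O(\rho)$. By Lemma \ref{me.1}, applied to one factor at a time, such forms compute intersection numbers. For a vector bundle $\sG$ on $Y$, a metric on $\sG|_U$ is \emph{moderate} if the logarithms of its eigenvalues in local frames of $\sG$ are $O(\rho)$. Metrics of Poincar\'e type are moderate on $T$.

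We quote two classical results. The first consists of the norm estimates for unipotent monodromy and the distance decreasing property of period maps.

\begin{theorem}[\cite{Sch}, \cite{CKS}]\label{me.2}
The Hodge metrics on $E^{1,0}$ and $E^{0,1}$ are moderate, and $\theta$ is bounded.
\end{theorem}

\begin{theorem}[\cite{Ko}, \cite{TY}]\label{me.3}
Fix a K\"ahler form $\chi$ on $Y$. For each $\epsilon>0$ the K\"ahler class $2\pi L+\epsilon[\chi]$ is represented by a K\"ahler metric $\omega_\epsilon$ of Poincar\'e type with
$$
\Ric(\omega_\epsilon)=-\omega_\epsilon+\epsilon\chi .
$$
\end{theorem}

The references solve the equation $(\gamma+\ddb\psi)^n=e^\psi\Psi$, where $\gamma$ is a Carlson-Griffiths metric and $\Psi=e^{-2\rho}\prod|\sigma_j|^{-2}\Phi$. The solution $\psi$ is bounded and $\gamma+\ddb\psi$ is comparable to $\gamma$ (see also \cite[Section 1.3]{Gu14}). To get \ref{me.3}, take $\gamma$ in the given class and choose $\Phi$ with $\ddb\log\Psi=\gamma-\epsilon\chi$.

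Let $\Lambda$ be the trace with respect to $\omega_\epsilon$, so that $\Lambda\omega_\epsilon=n$, and put
$$
\Box=\Lambda\ddb,\qquad d\nu_\epsilon=\frac{\omega_\epsilon^n}{n(2\pi)^n}.
$$
Let $e_1,\ldots,e_n$ be a local orthonormal frame of $T|_U$. A Hermitian holomorphic bundle $\sG$ with curvature $\Theta$ has the \emph{mean curvature} $K_\sG=\sum_k\Theta(e_k,\bar e_k)$. Its holomorphic sections $\xi$ satisfy Bochner's formula
\begin{equation}\label{eqme.1}
\Box|\xi|^2=|\nabla\xi|^2-\langle K_\sG\xi,\xi\rangle .
\end{equation}
Let $\sL$ be an invertible sheaf on $Y$ with a fixed moderate metric of bounded curvature. Then $\sqrt{-1}\,\Theta$ represents $2\pi\ch_1(\sL)$. Hence, for $\epsilon\to0$,
\begin{equation}\label{eqme.2}
\int_Ud\nu_\epsilon\longrightarrow\mu(\Omega)\qquad\mbox{and}\qquad
\int_UK_\sL\,d\nu_\epsilon\longrightarrow\mu(\sL).
\end{equation}

The Hodge decomposition identifies $E|_U$ with the smooth bundle of $\V$, and the flat connection becomes $\nabla+\theta+\theta^*$. Regard $\theta$ as a map $T\to\End(E)$ and write $\theta_k=\theta(e_k)$. Flatness gives the curvature of $E$:
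\begin{equation}\label{eqme.3}
\Theta(x,\bar y)=[\theta(y)^*,\theta(x)],\qquad K:=K_E=\sum_k[\theta_k^*,\theta_k].
\end{equation}
So $K=\sum\theta_k^*\theta_k$ on $E^{1,0}$ and $K=-\sum\theta_k\theta_k^*$ on $E^{0,1}$.

\section{The Arakelov inequality}\label{sl}

Assume $p,q>0$ and put $\kappa=\frac{pq}{p+q}$. As before, $Z$ acts by $\frac{q}{p+q}$ on $E^{1,0}$ and by $\frac{-p}{p+q}$ on $E^{0,1}$. Endomorphisms carry the norm $|a|^2=\tr(aa^*)$.

\begin{proposition}\label{sl.1}
One has
$$
\limsup_{\epsilon\to0}\int_U\big(|\nabla\theta|^2+|K-Z|^2\big)\,d\nu_\epsilon
\leq\kappa\cdot\big(\mu(\Omega)-\mu(\V)\big).
$$
\end{proposition}

\begin{proof}
Put $u=|\theta|^2$ and apply (\ref{eqme.1}) to the section $\theta$ of $\End(E)\otimes\Omega$. The mean curvature of the first factor contributes
$$
\sum_k\tr\big([K,\theta_k]\theta_k^*\big)=\sum_k\tr\big(K[\theta_k,\theta_k^*]\big)=-|K|^2 .
$$
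That of the second contributes at most $u$, since $\Ric(\omega_\epsilon)\geq-\omega_\epsilon$. The traces of $K$ on $E^{1,0}$ and $E^{0,1}$ are $u$ and $-u$. So $\tr(KZ)=u$, while $|Z|^2=\kappa$. Therefore
\begin{equation}\label{eqsl.1}
\Box u\ \geq\ |\nabla\theta|^2+|K|^2-u\ =\ |\nabla\theta|^2+|K-Z|^2+u-\kappa .
\end{equation}
The function $u$ is bounded and $\Box u\geq-\kappa$, so $\int_U\Box u\,d\nu_\epsilon=0$ by Lemma \ref{me.1}. By (\ref{eqme.2}), applied to the determinants of the Hodge bundles, $\int_Uu\,d\nu_\epsilon$ tends to
\begin{equation}\label{eqsl.2}
p\,\mu(E^{1,0})=-q\,\mu(E^{0,1})=\kappa\,\mu(\V),
\end{equation}
and $\int_U\kappa\,d\nu_\epsilon$ tends to $\kappa\,\mu(\Omega)$. It remains to integrate (\ref{eqsl.1}).
\end{proof}

\begin{definition}\label{sl.2}
Consider $\Omega$, the Hodge bundles of the sub-variations which satisfy the Arakelov equality, and the unitary flat bundles on $Y$. A \emph{tensor bundle} is a finite tensor product of such bundles and their duals.
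\end{definition}

For each $\epsilon$ a tensor bundle $\sG$ carries an induced metric, which is moderate and has bounded mean curvature. Moreover
\begin{equation}\label{eqsl.3}
\lim_{\epsilon\to0}\int_U|K_\sG-\lambda\cdot{\rm id}|\,d\nu_\epsilon=0
\qquad\mbox{for}\qquad\lambda=\frac{\mu(\sG)}{\mu(\Omega)} .
\end{equation}
It is enough to check this for the factors. For the Hodge bundles it follows from \ref{sl.1} and (\ref{eqsl.2}). For $\Omega$, the endomorphism ${\rm id}-K_\Omega$ is semi-positive with trace $\epsilon\Lambda\chi$, and the intersection number $\int_U\Lambda\chi\,d\nu_\epsilon$ stays bounded. For unitary bundles both terms vanish.

The passage from (\ref{eqsl.3}) to semi-stability is the argument of Kobayashi and L\"ubke, in the approximate form used by Enoki \cite{En} and Guenancia \cite{Gu16}.

\begin{lemma}\label{sl.3}
Let $\sF$ be a subsheaf of rank $r>0$ of a tensor bundle $\sG$. Let $b$ be the second fundamental form of $\det(\sF)\to\bigwedge^r\sG$, defined where this map does not vanish. Then
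$$
\limsup_{\epsilon\to0}\int_U|b|^2\,d\nu_\epsilon\leq r\cdot\big(\mu(\sG)-\mu(\sF)\big).
$$
In particular $\sG$ is semi-stable.
\end{lemma}

\begin{proof}
Give $\det(\sF)$ a metric which is smooth on $Y$, with mean curvature $k$. The map is a section $\xi$ of $\det(\sF)^{-1}\otimes\bigwedge^r\sG$, and $|b|$ is the norm of the part of $\nabla\xi/|\xi|$ orthogonal to $\xi$. Away from the zeros of $\xi$, formula (\ref{eqme.1}) yields
$$
\Box\log|\xi|^2\geq|b|^2+k-r\lambda-r\,|K_\sG-\lambda\cdot{\rm id}| .
$$
For $t>0$ the convexity of $x\mapsto\log(e^x+t)$ gives
$$
\Box\log(|\xi|^2+t)\geq\frac{|\xi|^2}{|\xi|^2+t}\;\Box\log|\xi|^2 .
$$
So the left hand side is bounded below. As $\log(|\xi|^2+t)=O(\rho)$, its integral is zero by Lemma \ref{me.1}. Letting $t\to0$ we find
$$
\int_U|b|^2\,d\nu_\epsilon\leq\int_U\big(r\lambda-k+r\,|K_\sG-\lambda\cdot{\rm id}|\big)\,d\nu_\epsilon ,
$$
and we conclude by (\ref{eqme.2}) and (\ref{eqsl.3}).
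\end{proof}

\begin{proof}[Proof of Theorem \ref{in.2}]
The inequality follows from Proposition \ref{sl.1}. In case of equality, $E^{1,0}$ and $E^{0,1}$ are tensor bundles, hence semi-stable. Bogomolov's inequality states that $\delta(\sF)\geq0$ for a semi-stable torsion free sheaf $\sF$. It holds for nef and big $L$ by \cite[Theorem 3.2]{La}, and it gives $\delta(\V)\geq0$.
\end{proof}

\begin{variant}\label{sl.4}
The proof of Theorem \ref{in.2} in \cite{VZ07} starts from three facts: $\Omega$ is semi-stable, tensor products preserve semi-stability, and Higgs subsheaves of $E$ have degree $\leq0$. Granting them, one can replace the remainder of that proof by the following algebraic counterpart of (\ref{eqsl.1}). It will not be used later.

Put $m=\mu(\Omega)$. Let $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$ be the Harder-Narasimhan slopes of $E^{1,0}$ and $E^{0,1}$, repeated according to rank, and let $d=\sum a_i=-\sum b_j$. Let $A_t\subset E^{1,0}$ and $B_t\subset E^{0,1}$ be the steps of the filtrations with slopes $\geq t$. For slope reasons the map $A_t\otimes T\to E^{0,1}/B_{t-m}$ is zero. So $A_t\oplus B_{t-m}$ is a Higgs subsheaf, and
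$$
\sum_{a_i\geq t}a_i+\sum_{b_j+m\geq t}b_j\leq0\qquad\mbox{for all }t\in\R .
$$
The left hand side vanishes for large $|t|$, and its integral over $\R$ is $\sum a_i^2+\sum b_j(b_j+m)$. With the Cauchy-Schwarz inequality this gives
$$
d\cdot\mu(\V)=\frac{d^2}{p}+\frac{d^2}{q}\leq\sum a_i^2+\sum b_j^2\leq d\cdot m .
$$
If $d\leq0$, then $\mu(\V)\leq0<m$. Otherwise $\mu(\V)\leq m$, and equality forces $a_1=\cdots=a_p$ and $b_1=\cdots=b_q$, which is the semi-stability.
\end{variant}

\section{Parallel tensors and stability}\label{pa}

The limit metric in the next Proposition is that of Tian and Yau \cite{TY} (see also \cite{DV}). We recall the usual estimate, because we need the bound on the volume form.

\begin{proposition}\label{pa.1}
Along some sequence $\epsilon\to0$ the $\omega_\epsilon$ converge, smoothly on compact subsets of $U$, to a K\"ahler metric $\omega_0$ with $\Ric(\omega_0)=-\omega_0$. It satisfies $\int_U\omega_0\wedge\gamma^{n-1}<\infty$. Near a general point of a component $\{z=0\}$ of $S$ one has, for every $\tau>0$,
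$$
\omega_0^n\geq C_\tau^{-1}|z|^{\tau-2}\,\Phi .
$$
\end{proposition}

\begin{proof}
Fix $y\in U$. By Set-up \ref{in.1} there is an effective $\Q$-divisor $D$, not passing through $y$, with $L-D$ ample. After adding a small multiple of $S$, its support contains $S$. Since $L$ is nef, $L-\tau D$ is ample for $0<\tau\leq1$. So for suitable norms and a suitable $\Phi$ the form
$$
\Psi=|\sigma_D|^{2\tau}e^{-2\rho}\prod|\sigma_j|^{-2}\,\Phi
$$
satisfies $\ddb\log\Psi=\gamma$ on $Y\setminus D$, where $\sigma_D$ defines $D$ and $\gamma$ is a Carlson-Griffiths metric on $U$.

Put $v=\log(\omega_\epsilon^n/\Psi)$ and $x=\Lambda\gamma$, so that $\omega_\epsilon=\gamma+\epsilon\chi+\ddb v$. With constants independent of $\epsilon\leq1$ one has
$$
\Box v\leq n-x,\qquad e^{-v}\leq Cx^n,\qquad\Box\log x\geq-1-Bx .
$$
The second inequality follows from $\Psi\leq C\gamma^n$ and the inequality of the means. The third is the Chern-Lu inequality (\cite{Lu}, \cite{Y78}). It holds because $\Ric(\omega_\epsilon)\geq-\omega_\epsilon$, with $B\geq0$ an upper bound for the bisectional curvature of $\gamma$.

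For fixed $\epsilon$ the function $x$ is bounded, and $v\to\infty$ along $D$. Hence $\log x-(B+1)v$ attains a maximum on $Y\setminus D$. At that point $x\leq1+n(B+1)$, and so $-v\leq C$ there. It follows that $x\leq Ce^{(B+1)v}$ everywhere. Together with $e^{-v}\leq Cx^n$ this gives $v\geq-C$ everywhere.

Since $\ddb v\geq-\gamma-\chi$ and $\int e^v\Psi=\int\omega_\epsilon^n\leq C$, the mean value inequality bounds $v$ from above on compact subsets of $Y\setminus D$. On these sets $x$ and $\omega_\epsilon^n/\gamma^n$ are then bounded, so $C^{-1}\gamma\leq\omega_\epsilon\leq C\gamma$. The interior estimates of Evans-Krylov and Schauder for $(\gamma+\epsilon\chi+\ddb v)^n=e^v\Psi$ bound all derivatives of $v$.

Finitely many sets $Y\setminus D$ cover $U$, so a limit $\omega_0$ exists. The integral of $\omega_0\wedge\gamma^{n-1}$ is finite by Fatou's lemma. The last assertion follows from $v\geq-C$, since $\tau$ was arbitrary.
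\end{proof}

From now on $U$ carries the metric $\omega_0$, with curvature $R$. The word \emph{parallel} refers to $\nabla$ over $U$. Proposition \ref{sl.1} and Fatou's lemma give:

\begin{corollary}\label{pa.2}
If $\V$ satisfies the Arakelov equality, then $\theta$ is parallel and $K=Z$.
\end{corollary}

A parallel map commutes with the curvatures. So in this case (\ref{eqme.3}) implies
\begin{equation}\label{eqpa.1}
\theta\big(R(x,\bar y)x'\big)=\big[[\theta(y)^*,\theta(x)],\theta(x')\big].
\end{equation}

\begin{lemma}\label{pa.3}
A parallel section of a tensor bundle extends holomorphically to $Y$.
\end{lemma}

\begin{proof}
The section is holomorphic on $U$ and has constant norm. By Hartogs' theorem we may work near a general point of a component $\{z=0\}$ of $S$. Let $H$ be the matrix of $\omega_0$ in a local frame of $T$, and put $w=1+\tr(H)$. The frame is bounded for $\gamma$. So Proposition \ref{pa.1} shows that $w\gamma^n$ is integrable and that $\det(H)\geq C_\tau^{-1}|z|^\tau$.

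The eigenvalues of $H$ thus lie between $C_\tau^{-1}|z|^\tau w^{1-n}$ and $w$. As the Hodge metrics are moderate, each coefficient $a$ of our section satisfies
$$
|a|\leq C_\tau\big(|z|^{-\tau}w\big)^N,
$$
with $N$ independent of $\tau$. Since $\gamma^n\geq C_\tau^{-1}|z|^{\tau-2}\Phi$, the form $|a|^{1/N}|z|^{2\tau-2}\Phi$ is integrable. Apply the mean value inequality to the plurisubharmonic function $|a|^{1/N}$, on polydiscs with radius $|z|/2$ in the variable $z$ and fixed radii in the others. The result is $|a|^{1/N}\leq C_\tau|z|^{-2\tau}$. For $2\tau N<1$ this shows that the singularity of $a$ is removable.
\end{proof}

\begin{corollary}\label{pa.4}
For a saturated subsheaf $\sF\neq0$ of a tensor bundle $\sG$ the following are equivalent:
\begin{enumerate}
\item[i.] $\mu(\sF)=\mu(\sG)$.
\item[ii.] $\sF|_U$ is a parallel subbundle.
\item[iii.] $\sF$ is a direct factor of $\sG$.
\end{enumerate}
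Every non-zero parallel subbundle of $\sG|_U$ arises in this way. In particular $\sG$ is poly-stable, and a stable direct factor has no parallel subbundles besides $0$ and itself.
\end{corollary}

\begin{proof}
Assume i). By Lemma \ref{sl.3} and Fatou's lemma, $b=0$ for the metric $\omega_0$. So $\det(\sF)$, and with it $\sF$, is parallel on a dense Zariski open set. The orthogonal projector onto $\sF$ is parallel there, hence holomorphic and bounded. It extends to $U$, which gives ii).

By Lemma \ref{pa.3} the projector onto any parallel subbundle extends to an idempotent of $\sG$. This shows that ii) implies iii), and that all parallel subbundles occur. Finally iii) implies i), since $\sG$ is semi-stable.
\end{proof}

\begin{lemma}\label{pa.5}
Let $T=T_1\oplus\cdots\oplus T_s$ be a decomposition on $Y$. Over $U$ the $T_i$ are parallel and mutually orthogonal, and $R(x,\bar y)x'=0$ for $x\in T_i$, $x'\in T_j$ and $i\neq j$.
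\end{lemma}

\begin{proof}
The $T_i$ are parallel by \ref{pa.4}. Let $T'$ be any parallel complement of $T_i$. For $x\in T_i$ and $x'\in T'$ the vector $R(x,\bar y)x'=R(x',\bar y)x$ lies in $T'\cap T_i=0$. Let $R_i$ be the sum of the $R(e_k,\bar e_k)$ over an orthonormal frame of $T_i$. It kills $T'$. The choice $T'=T_i^\perp$ shows that on $T_i$ it equals the Ricci endomorphism $-{\rm id}$. So $\ker(R_i)$ is the only parallel complement, and $T_i^\perp=\bigoplus_{j\neq i}T_j$.
\end{proof}

\section{Rigidity and Shimura varieties}\label{sh}

We make the assumptions of Theorem \ref{in.3}. In this section $(E,\theta)$ is the Higgs bundle of $\W$ itself. Since $\W$ is an orthogonal sum of irreducible sub-variations, Corollary \ref{pa.2} shows that $\theta$ is parallel, and that $K$ is positive definite on $E^{1,0}$ and negative definite on $E^{0,1}$. Consequently
\begin{equation}\label{eqsh.1}
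\mbox{an endomorphism of $E$ commuting with $K$ has bidegree $(0,0)$.}
\end{equation}

Write $\sA_g=\Gamma\backslash{\mathfrak H}_g$, with ${\mathfrak H}_g$ the Siegel space. The differential of the period map $\tilde\varphi:\tilde U\to{\mathfrak H}_g$ is $\theta:T\to\End(E)$. It is parallel and generically injective, so $\tilde\varphi$ is an immersion. The Siegel metric pulls back to the metric $\alpha(x,\bar x)=|\theta(x)|^2$ on $U$. Being parallel, $\alpha$ is comparable to $\omega_0$.

\begin{lemma}\label{sh.1}
The metrics $\alpha$ and $\omega_0$ are complete.
\end{lemma}

\begin{proof}
Over $U$ the map $\theta:T\to\End(E)$ has a parallel left inverse. As $\End(E)$ is a sum of tensor bundles, this left inverse extends to $Y$ by Lemma \ref{pa.3}. So the residue of $\theta$ along each component of $S$ is non-zero. It is induced by the logarithm of the unipotent local monodromy, which therefore has infinite order.

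The rest is Griffiths' properness argument \cite{Gr}. Suppose that a path of finite $\alpha$-length leaves every compact subset of $U$. Choose points $y_m$ on it which converge to a point of some component of $S$. Lift the path to $\tilde U$. The images $x_m\in{\mathfrak H}_g$ of the lifted points converge to a point $x$. The coordinate circle through $y_m$ around the component has Poincar\'e length tending to zero. By \ref{me.2} so does its $\alpha$-length. Its monodromy $\tau_m\in\Gamma$ thus satisfies ${\rm dist}(x_m,\tau_mx_m)\to0$. Since $\Gamma$ acts properly discontinuously, $\tau_m$ lies in the finite stabilizer of $x$ for large $m$. This is a contradiction.
\end{proof}

\begin{lemma}\label{sh.2}
On any finite \'etale covering of $U$, every endomorphism $e$ of the local system $\W$ commutes with all $\theta_k$ and $\theta_k^*$, and has bidegree $(0,0)$.
\end{lemma}

\begin{proof}
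By the theorem of the fixed part \cite[7.22]{Sch} the Hodge components of a flat section are flat. So we may assume that $e$ has pure bidegree. The three terms of $\nabla e+[\theta,e]+[\theta^*,e]=0$ then have different bidegrees, and each of them vanishes. Hence $e$ commutes with $K$, and (\ref{eqsh.1}) applies.
\end{proof}

Let $y\in U$ be very general, and let $\Hg$ be the Hodge group of $f^{-1}(y)$. It is reductive, and we write $\fh$ for its complex Lie algebra. We use two general facts, valid for any family of polarized Abelian varieties (see \cite{Mo}).
\begin{enumerate}
\item[1.] The orbit $M\subset{\mathfrak H}_g$ of the period point of $y$ under $\Hg(\R)^+$ is a bounded symmetric domain with tangent space $\fh^{-1,1}$, and it contains $\tilde\varphi(\tilde U)$. Its quotient by its stabilizer $\Gamma_M\subset\Gamma$ is the Shimura variety of Hodge type attached to $\Hg$ \cite{Mu}.
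\item[2.] The identity component $\Mon^0$ of the Zariski closure of the monodromy group is a normal subgroup of $\Hg$ (\cite{De}, \cite{An}).
\end{enumerate}
The next Proposition is an instance of the principle that rigid totally geodesic families are of Hodge type (compare \cite{Ab} and \cite{Mo}). The operator $K$ gives a direct proof.

\begin{proposition}\label{sh.3}
$\dim(M)=n$.
\end{proposition}

\begin{proof}
Consider the parallel subbundles
$$
\fp=\theta(T)\qquad\mbox{and}\qquad\fl=\fp\oplus[\fp^*,\fp]\oplus\fp^*
$$
of $\End(E)|_U$. One has $[\fp,\fp]=0$, and $[[\fp^*,\fp],\fp]\subset\fp$ by (\ref{eqpa.1}). These relations and their adjoints show that $\fl$ is stable under brackets with $\theta_k$ and $\theta_k^*$. So $\fl$ is a local sub-system of $\END(\W)$, and its fibre $\fl_y$ is normalized by the complex Lie algebra $\fm$ of $\Mon^0$.

By 2) we can write $\fh=\fm\oplus\fz$ with $[\fm,\fz]=0$. The elements of $\fz$ are fixed by a subgroup of finite index in $\pi_1(U,y)$, so they commute with $\fl_y$ by Lemma \ref{sh.2}. Altogether $[\fh,\fl_y]\subset\fl_y$.

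Now $K$ lies in $\fl_y$ and has bidegree $(0,0)$. Hence $a\mapsto[K,a]$ maps $\fh^{-1,1}$ to $\fl_y^{-1,1}=\fp_y$, and it is injective by (\ref{eqsh.1}). So $\dim(M)\leq n$. The opposite inequality holds because $\tilde\varphi$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.3}]
By \ref{sh.3} and \ref{sh.1} the map $\tilde\varphi:(\tilde U,\alpha)\to M$ is a local isometry with complete source, hence a covering. As $M$ is simply connected, it is an isomorphism. So $U\to\Gamma_M\backslash M$ is an \'etale covering of orbifolds, and it is finite since $\varphi$ is generically finite. By \cite{Fa} a family is rigid if all endomorphisms of $\W$ have bidegree $(0,0)$. This is the case by Lemma \ref{sh.2}, and a) is proved.

For b) put $T_i=\Omega_i^\vee$. By \ref{pa.5}, \ref{sh.1} and de Rham's decomposition theorem, $(\tilde U,\omega_0)$ is a product of complete simply connected K\"ahler manifolds $M_i$ with tangent bundles $T_i$. The curvature $R$ defines a self-adjoint endomorphism of $S^2(T_i)|_U$, which is parallel by (\ref{eqpa.1}). Since $S^2(T_i)$ is a stable direct factor of $T\otimes T$, Corollary \ref{pa.4} allows only one eigenvalue. Thus $M_i$ has constant holomorphic sectional curvature. The constant is negative, as $\Ric(\omega_0)=-\omega_0$, and $M_i$ is the ball of dimension $n_i$.
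\end{proof}

\begin{remark}\label{sh.4}
Suppose that $\varphi$ is generically finite, but that the Arakelov equality is required only for the non-unitary irreducible factors of $\W$. The other factors have zero Higgs field. So $\theta$ is still parallel, and the proof of Lemma \ref{sh.1} applies to the non-unitary part. Hence $\tilde\varphi$ embeds $\tilde U$ as a complete totally geodesic submanifold of ${\mathfrak H}_g$. The length condition of \cite{MVZ} is not needed for this conclusion.
\end{remark}

\section{The structure of the irreducible factors}\label{ir}

Let $\V$ be as in Addendum \ref{in.4}, with Higgs bundle $(E,\theta)$. A graded parallel subbundle of $E|_U$ which is stable under all $\theta_k$ and $\theta_k^*$ is a sub-variation of Hodge structures. So it is $0$ or $E|_U$.

\begin{proof}[Proof of Addendum \ref{in.4}, a)]
Let $\sF\neq0$ be a saturated subsheaf of $E^{1,0}$ of the same slope. By \ref{pa.4} it is parallel, hence stable under the curvature operators $\theta_l^*\theta_k$. Then $\sF\oplus\sum_k\theta_k(\sF)$ is a sub-variation, and $\sF=E^{1,0}$. So $E^{1,0}$ is stable. The same argument for $\V^\vee\cong\bar\V\subset\W$ shows that $E^{0,1}$ is stable.

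By Lemma \ref{pa.5} we can choose the frame $e_k$ adapted to $T=\bigoplus T_i$. The operators
$$
K_i=\sum_{e_k\in T_i}[\theta_k^*,\theta_k]
$$
are parallel, semi-positive on $E^{1,0}$ and semi-negative on $E^{0,1}$. Choose $i$ with $K_i\neq0$. For $e_l\notin T_i$, Lemma \ref{pa.5} and (\ref{eqpa.1}) show that $K_i$ commutes with $\theta_l$, hence also with $\theta_l^*$. For $e_k\in T_i$, both $\theta_k$ and $\theta_k^*$ vanish on $\ker(K_i)$. So $\ker(K_i)$ is a sub-variation, and it must be zero. Then $K_i$ has no eigenvalue common to $E^{1,0}$ and $E^{0,1}$, and $[K_i,\theta_l]=0$ forces $\theta_l=0$ for $e_l\notin T_i$.
\end{proof}

The Higgs field now defines a parallel map $\theta':E^{1,0}\otimes T_i\to E^{0,1}$. Since $K=Z$, one has $\theta'\theta'^*=\frac{p}{p+q}\cdot{\rm id}$. In particular $\theta'$ is surjective over $U$.

\begin{proof}[Proof of Addendum \ref{in.4}, b)]
We show that $\theta'$ is injective, possibly after replacing $\V$ by its dual. For $n_i=1$ this holds because $K$ is positive definite on $E^{1,0}$.

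In the other case we may assume $\delta(E^{1,0})=0$. The bundle $\End(E^{1,0})$ is poly-stable by \ref{pa.4}. It has slope zero and discriminant $2p^2\delta(E^{1,0})=0$. By ($**$) it is isomorphic to a unitary flat bundle $\sU$. The isomorphism is a nowhere vanishing section of the tensor bundle $\sU^\vee\otimes\End(E^{1,0})$ of slope zero, so by \ref{pa.4} it spans a parallel line. Hence the curvature of $\End(E^{1,0})$ acts by scalars. These are zero, since the curvature kills the identity.

So all $\theta_l^*\theta_k$ are scalars on $E^{1,0}$. In other words $\theta'^*\theta'={\rm id}\otimes a$, for a non-zero parallel endomorphism $a$ of $T_i$. As $T_i$ is stable, $\ker(a)=0$ by \ref{pa.4}.
\end{proof}

\begin{proof}[Proof of Addendum \ref{in.4}, c)]
For $q=n_ip$ the map $\theta'$ is a constant multiple of an isometric isomorphism over $U$. Its inverse extends to $Y$ by Lemma \ref{pa.3}. So $E=E^{1,0}\otimes(\sO_Y\oplus T_i)$, and all $\theta_k$ and $\theta_k^*$ act on the second factor only.

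The parallel subbundle $\End(E^{1,0})\otimes{\rm id}$ of $\End(E)$ therefore commutes with $\theta$ and $\theta^*$. It defines a unitary local system of matrix algebras $\A\subset\END(\V)$. Its local monodromies are unitary and unipotent, hence trivial, and $\A$ extends to $Y$. The local sections of $\A$ have constant Hodge norm, so by \ref{me.2} they extend to sections of $\End(E^{1,0})$. As matrix algebras are simple, this identifies $\A\otimes\sO_Y$ with $\End(E^{1,0})$.

The monodromy group of $\A$ lies in ${\rm PU}(p)$, and we lift it by an argument which \cite{VZ07} attributes to Bogomolov. Its preimage in ${\rm SU}(p)$ is finitely generated. By Selberg's lemma that preimage has a torsion free subgroup of finite index, which maps injectively to ${\rm PU}(p)$. So on a finite \'etale covering of $Y$ one has $\A=\END(\U)$, with $\U$ unitary. Then
$$
\V=\U\otimes\BL\qquad\mbox{for}\qquad\BL={\mathcal H}om_\A(\U,\V).
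$$
The Higgs bundle of $\BL$ is $\sL\otimes(\sO_Y\oplus T_i)$, for the invertible sheaf $\sL={\mathcal H}om_\A(\U,E^{1,0})$.

Finally $\det(\BL)$ is a unitary local system of rank one on $Y$, with sheaf $\sL^{n_i+1}\otimes\det(T_i)$. On a further finite \'etale covering its monodromy group is free Abelian, so it has a unitary $(n_i+1)$-st root. Moving this root from $\BL$ to $\U$, we obtain $\sL^{n_i+1}=\det(\Omega_i)$.
\end{proof}

\end{document}
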